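\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcl}{\mathcal}
\newcommand{\mfk}{\mathfrak}
\newcommand{\mrm}{\mathrm}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mrm{tr}}
\newcommand{\vol}{\mrm{vol}}
\newcommand{\pr}{\mrm{pr}}
\renewcommand{\tilde}[1]{\widetilde{#1}}
\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]
\newtheorem{que}{Question}[section]

\begin{document}

\begin{center}
{\bf {\LARGE Moduli of simple $G$-constellations and crepant resolutions: arbitrary finite groups}}
\end{center}
\begin{center}
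Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
Let $G\subset SL_n(\C)$ be any finite subgroup and let $X$ be a normal crepant model of $\C^n/G$ carrying a natural family of $G$-constellations. We prove that $X$ is smooth, and that the family identifies $X$ with an open subset of the normalization of a fine moduli space exactly when its fibers have only scalar endomorphisms. For abelian $G$, where the criterion is due to Yamagishi, we show that $X$ is a fine moduli space without normalization. For non-abelian $G$ we show that indecomposability of the fibers is not enough, and that for non-proper $X$ the normalization can be necessary.
\end{abstract}

\section{Introduction}\label{1}

Let $G\subset SL_n(\C)$ be a finite subgroup. A $G$-{\it constellation} is a $G$-equivariant $\C[\C^n]$-module whose underlying $G$-module is the regular representation. This paper is concerned with the following question: when does a family of $G$-constellations on a crepant resolution $X\to\C^n/G$ make $X$ a fine moduli space?

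For $n\le3$, the moduli space $\mcl{M}_\theta$ of $\theta$-stable $G$-constellations is a crepant resolution for every generic stability condition $\theta$ \cite{BKR}, \cite{CI}, and all projective crepant resolutions arise in this way \cite{CI}, \cite{Y2}. In general $\mcl{M}_\theta$ can be reducible, and its {\it coherent component} $\mfk{M}_\theta$, the one containing the free orbits, can be non-normal \cite{CMT2}. Logvinenko proposed to start instead from $X$ and to study its {\it gnat families}, which are the flat extensions of the family of free orbits \cite{L1}. He proved that a gnat family gives a derived equivalence and a moduli description of $X$ if its fibers satisfy certain Ext-orthogonality conditions \cite{L2}.

For abelian $G$, Yamagishi found a criterion that involves one fiber at a time \cite[Theorem 1.1]{Y1}: a gnat family identifies a crepant resolution with the normalization of a fine moduli space precisely when all its fibers are indecomposable. The proof uses toric geometry throughout. We extend this criterion to all finite groups, and we remove the normalization from it in the abelian case.

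We call a $G$-constellation {\it simple} if its only endomorphisms are the scalars. For abelian $G$ this is the same as being indecomposable. Simple $G$-constellations have a fine moduli space $\mcl{M}$, whose coherent component we denote by $\mfk{M}$. A family of simple $G$-constellations on $X$ defines a morphism $\alpha:X\to\mcl{M}$. By a {\it crepant model} we mean a normal variety with a crepant birational morphism to $\C^n/G$. It is assumed neither smooth nor proper.

\begin{thm}\label{main}
Let $G\subset SL_n(\C)$ be a finite subgroup, $X$ a crepant model of $\C^n/G$, and $\mcl{F}$ a gnat family over $X$.
\begin{enumerate}
\item[(1)] $X$ is smooth, and the Kodaira--Spencer map of $\mcl{F}$ is injective at every point.
\item[(2)] There is an open immersion of $X$ into the normalization of a fine moduli space of $G$-constellations, pulling the universal family back to $\mcl{F}$, if and only if every fiber of $\mcl{F}$ is simple. In this case $\alpha$ is unramified.
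\item[(3)] If $G$ is abelian and the fibers are indecomposable, then $\alpha:X\to\mfk{M}$ is an open immersion. Thus $X$ itself is a fine moduli space.
\item[(4)] If the fibers are simple and $\dim X\times_{\C^n/G}X\le n+1$, then $\alpha:X\to\mcl{M}$ is an open immersion. The inequality always holds for $n\le3$.
\end{enumerate}
\end{thm}

Part (1) makes no assumption on the fibers. For abelian $G$ and indecomposable fibers, the smoothness of relative minimal models is stated without proof in a remark of \cite[\S5]{Y1}. The theorem has the following consequence for the normalization $\bar{\mfk{M}}_\theta$ of $\mfk{M}_\theta$, and in particular for the $G$-Hilbert scheme.

\begin{cor}\label{cor}
Let $\theta$ be generic. Then $\bar{\mfk{M}}_\theta$ is smooth outside the support of its discrepancy divisor over $\C^n/G$. Hence $\bar{\mfk{M}}_\theta$ is smooth as soon as it is crepant, and for abelian $G$ it then equals $\mfk{M}_\theta$. A crepant resolution is isomorphic to $\bar{\mfk{M}}_\theta$ over $\C^n/G$ if and only if it carries a gnat family with $\theta$-stable fibers.
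\end{cor}

One would like to merge (2), (3) and (4) into a single statement: for any $G$, a gnat family with indecomposable fibers identifies $X$ with an open subset of $\mcl{M}$. This fails in three different ways.

\begin{thm}\label{sharp}
\begin{enumerate}
\item[(1)] For a group $G\subset SL_3(\C)$ of order $27$, a projective crepant resolution carries a gnat family whose fibers are all indecomposable but not all simple.
\item[(2)] For an abelian group $G\subset SL_4(\C)$ of order $12$, a crepant resolution $X$ carries a gnat family with simple fibers such that $\alpha(X)$ is not open in $\mcl{M}$. Here $\dim X\times_{\C^n/G}X=n+2$.
\item[(3)] There are a finite group $G\subset SL_{30}(\C)$, a crepant model $X$ and a gnat family with simple fibers such that $\alpha$ is not injective.
\end{enumerate}
\end{thm}

So the normalization cannot be omitted from Theorem \ref{main}(2). However, the model in Theorem \ref{sharp}(3) is not proper over $\C^n/G$. We do not know whether the normalization is needed for proper $X$ outside the cases (3) and (4) of Theorem \ref{main} (see Question \ref{question}).

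Our substitute for toric geometry is a differential form. If $B_1,\dots,B_n$ are the matrices by which the coordinates of $\C^n$ act on $\mcl{F}$, then the antisymmetrized trace of $dB_1\wedge\dots\wedge dB_n$ is, up to a constant, the volume form of $X$. Crepancy says that this form has no zeros, so local coordinates on $X$ can be found among the matrix entries. The form is an explicit version of the trace of a power of the Atiyah class, which is a standard source of forms on moduli spaces of sheaves (cf. \cite{KM}).

The paper is arranged as follows. Section \ref{2} introduces $\mcl{M}$ and $\mfk{M}$. In Section \ref{3} we construct the form and prove Theorem \ref{main}(1). Section \ref{4} contains the proofs of the rest of Theorem \ref{main} and of Corollary \ref{cor}. The first two examples of Theorem \ref{sharp} are given in Section \ref{5}, and the third in Section \ref{6}.

\vspace{5mm}
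\noindent\underline{Conventions \& Notations}\\
We work over $\C$. Varieties are integral, separated and of finite type, and points are closed points. We put $V=\C^n$, $\C[V]=\C[x_1,\dots,x_n]$ and $r=|G|$. Homomorphisms, Ext groups and direct sum decompositions of $G$-constellations are always $G$-equivariant. Families that differ by a line bundle on the base are identified. The lattice $\Z^k$ is ordered componentwise, $\one=(1,\dots,1)$, and $|p|$ is the sum of the entries of $p$. A subset of $\Z^k$ is {\it connected} if it is so in the graph that joins each $p$ to the points $p\pm e_j$.

\section{Moduli spaces of simple $G$-constellations}\label{2}

Let $R$ be the regular representation. A {\it family} of $G$-constellations over a scheme $T$ is a locally free $\mcl{O}_T$-module $\mcl{F}$ with an $\mcl{O}_T$-linear action of $\C[V]\rtimes G$ whose fibers $\mcl{F}_t$ are $G$-constellations. Locally there is a $G$-isomorphism $\mcl{F}\cong R\otimes\mcl{O}_T$, which we call a {\it frame}. In a frame, $x_1,\dots,x_n$ act by commuting $r\times r$ matrices $B_1,\dots,B_n$.

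Let $\mcl{R}$ be the affine scheme of equivariant $\C[V]$-module structures on $R$. The connected group $P=\mrm{Aut}_G(R)/\C^*$ acts on it, and the orbits are the isomorphism classes. The frames of a family, taken modulo scalars, form a $P$-torsor $\tilde{T}\to T$, and the matrices $B_j$ define an equivariant morphism
$$\beta:\tilde{T}\to\mcl{R}.$$

The stabilizer of a $G$-constellation $F$ is $\mrm{Aut}(F)/\C^*$. It is trivial if $F$ is simple and has positive dimension otherwise. Thus $P$ acts freely on the open subset $\mcl{R}^{s}$ of simple $G$-constellations, which is a $P$-torsor over a possibly non-separated algebraic space
$$\mcl{M}=\mcl{R}^s/P.$$
As $\dim R^G=1$, the group $P$ lifts to $\mrm{Aut}_G(R)$, so the tautological family descends to $\mcl{M}$. Hence $\mcl{M}$ represents the functor of families of simple $G$-constellations (cf. \cite[Proposition 5.3]{Kin}). Its tangent space at $F$ is $\mrm{Ext}^1(F,F)$.

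The $G$-constellations supported on free orbits are the coordinate rings of these orbits, and they are simple. Their closure $\mcl{V}\subset\mcl{R}$, with the reduced structure, is an irreducible component, and taking supports defines a morphism $\mcl{V}\to V/G$ (cf. \cite[\S2.1]{Y2}). We put
$$\mfk{M}=(\mcl{V}\cap\mcl{R}^s)/P$$
and write $\bar{\mcl{V}}$ and $\bar{\mfk{M}}$ for the normalizations. For generic $\theta$ the variety $\mfk{M}_\theta$ is open in $\mfk{M}$, because stable modules are simple.

As in \cite{Y1}, the moduli problems we consider are given by open subsets of $\mcl{V}$.

\begin{dfn}
A {\bf fine moduli space of $G$-constellations} is an algebraic space representing the functor of families for which $\beta$ factors through a given nonempty $P$-invariant open subset $\mcl{U}\subset\mcl{V}$.
\end{dfn}

\begin{lem}\label{fine}
The fine moduli spaces of $G$-constellations are the nonempty open subspaces of $\mfk{M}$.
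\end{lem}

{\em Proof.} If $\mcl{U}\subset\mcl{R}^s$, the functor is represented by $\mcl{U}/P$. Conversely, suppose that it is represented by $\mfk{M}'$. The fibers of the tautological morphism $\mcl{U}\to\mfk{M}'$ are the $P$-orbits. Since $\mcl{U}$ is irreducible and a general orbit is free, semicontinuity shows that every orbit has dimension at least $\dim P$. Hence $\mcl{U}\subset\mcl{R}^s$.
\qed

\vspace{3mm}

Suppose that $G$ is abelian and acts diagonally. Let $M_G\subset\Z^n$ be the lattice of exponents of invariant Laurent monomials and $N_G$ its dual. The McKay quiver has vertex set $\Z^n/M_G$ and an arrow $(\rho,j)$ from $\rho$ to $\rho+e_j$ for each $\rho$ and $j$. The coordinates on $\mcl{R}$ are indexed by the arrows (cf. \cite{CMT1}). An endomorphism of a $G$-constellation is a function on the vertices which is constant along the nonzero arrows. So simplicity and indecomposability both mean that the nonzero arrows connect all the vertices.

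\section{Families of $G$-constellations over crepant models of $\C^n/G$}\label{3}

\subsection{The volume form of a family}\label{3.1}

The form $dx_1\wedge\dots\wedge dx_n$ is $G$-invariant. It defines a rational $n$-form $\vol$ on every variety birational to $V/G$.

\begin{dfn}
A {\bf crepant model} is a normal variety $X$ with a birational morphism $\pi:X\to V/G$ such that $\vol$ has no zeros or poles on the smooth locus of $X$. A {\bf gnat family} over $X$ {\rm (cf. \cite{L1})} is a family $\mcl{F}$ of $G$-constellations such that $\mcl{F}_x$ is supported on the orbit $\pi(x)$ for every $x\in X$.
\end{dfn}

We stress that our families are locally free, unlike the generalized gnat families on singular varieties in \cite[\S4.1]{Y1}.

For commuting $r\times r$ matrices $B_1,\dots,B_n$ over a commutative $\C$-algebra $A$, put
\begin{equation}\label{tau}
\tau(B_1,\dots,B_n)=\frac{1}{r\,n!}\sum_{\sigma\in\mfk{S}_n}\mrm{sgn}(\sigma)\,\tr\left(dB_{\sigma(1)}\wedge\dots\wedge dB_{\sigma(n)}\right)\in\Omega^n_A.
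\end{equation}

\begin{lem}\label{gauge}
The form $\tau$ does not change when all $B_j$ are conjugated by an element $g\in GL_r(A)$.
\end{lem}

{\em Proof.} Adjoin to $\Omega^\bullet_A$ odd variables $\xi_1,\dots,\xi_n$ with $d\xi_j=0$, and consider matrices over the resulting graded-commutative algebra. The matrix $B=\sum_jB_j\xi_j$ is odd, and $B^2=0$ because the $B_j$ commute. The trace $\tr((dB)^n)$ is $\tau\,\xi_1\cdots\xi_n$ times a nonzero constant depending only on $n$ and $r$.

Let $D=g^{-1}dg$ and $C_s=dB+s(DB+BD)$ for $s\in\C$. Then $d(gBg^{-1})=gC_1g^{-1}$, so it suffices to show that $\tr(C_s^n)$ is independent of $s$. Differentiating $B^2=0$ gives $dB\cdot B=B\cdot dB$. Also $(DB+BD)B=BDB=B(DB+BD)$. Thus $C_s$ commutes with $B$. Since $B$ and $DC_s^{n-1}$ are odd, we get
$$\tr(BDC_s^{n-1})=-\tr(DC_s^{n-1}B)=-\tr(DBC_s^{n-1}).$$
Therefore $\frac{d}{ds}\tr(C_s^n)=n\,\tr\left((DB+BD)C_s^{n-1}\right)=0$.
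\qed

\begin{lem}\label{volume}
Let $\mcl{F}$ be a gnat family over a crepant model $X$. In any frame we have $\tau(B_1,\dots,B_n)=\vol$ as rational forms on $X$.
\end{lem}

{\em Proof.} Choose a dense open subset $X^\circ\subset X$ which $\pi$ identifies with $V^\circ/G$, where $G$ acts freely on the open subset $V^\circ\subset V$. We may check the equality on $V^\circ$. The fiber of the pulled back family at $v\in V^\circ$ has length one at each point $gv$. Hence this family is a sum of line bundles indexed by $g\in G$, and $x_j$ acts on the $g$-th one as the function $x_j\circ g$. By Lemma \ref{gauge} we may compute $\tau$ in a basis adapted to this decomposition, which gives
$$\tau=\frac1r\sum_{g\in G}g^*(dx_1\wedge\dots\wedge dx_n)=dx_1\wedge\dots\wedge dx_n.$$
\qed

\subsection{Smoothness and the Kodaira--Spencer map}\label{3.2}

\begin{prop}\label{coordinates}
Let $\mcl{F}$ be a gnat family over a crepant model $X$, and fix a frame near $x\in X$. Then $X$ is smooth at $x$, and there are entries $f_1,\dots,f_n$ of the matrices $B_j$ whose differentials form a basis of $T_x^*X$.
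\end{prop}

{\em Proof.} Expanding the traces in (\ref{tau}) and using Lemma \ref{volume}, we write $\vol$ as a linear combination, with constant coefficients, of forms $df_1\wedge\dots\wedge df_n$ in which the $f_i$ are matrix entries. Each of these forms equals $\varphi\cdot\vol$ for a function $\varphi$ that is regular on the smooth locus near $x$, and so regular at $x$ by normality. One of the functions $\varphi$ must be nonzero at $x$. Fix the corresponding $f_1,\dots,f_n$.

Near $x$, the $df_i$ form a basis of the cotangent bundle of the smooth locus. The dual vector fields $\partial_1,\dots,\partial_n$ commute, and by normality they are derivations of $\mcl{O}_{X,x}$. We conclude by a classical argument of Zariski (cf. \cite{Li}). Taylor expansion
$$\mcl{O}_{X,x}\to\C[[t_1,\dots,t_n]],\qquad f\mapsto\sum_{k\in\Z_{\ge0}^n}(\partial^kf)(x)\,\frac{t^k}{k!}$$
is a local homomorphism sending $f_i-f_i(x)$ to $t_i$. It therefore induces a surjection from the completion of $\mcl{O}_{X,x}$. This completion is an $n$-dimensional domain since $X$ is normal, so the surjection is an isomorphism.
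\qed

\vspace{3mm}

{\it Proof of Theorem \ref{main}(1).}
Smoothness has just been proved. Suppose that $\xi\in T_xX$ lies in the kernel of the Kodaira--Spencer map $T_xX\to\mrm{Ext}^1(\mcl{F}_x,\mcl{F}_x)$ and that $\xi\ne0$. The restriction of $\mcl{F}$ to the corresponding subscheme $\mrm{Spec}\,\C[\epsilon]/(\epsilon^2)$ has a frame in which all $B_j$ are constant. Extend it to a frame near $x$. Then $df(\xi)=0$ for every matrix entry $f$, contrary to Proposition \ref{coordinates}.
\qed

\section{Proof of the main result}\label{4}

In this section $\mcl{F}$ is a gnat family over a crepant model $X$.

\subsection{Arbitrary finite groups}\label{4.1}

{\it Proof of Theorem \ref{main}(2).}
The condition is necessary by Lemma \ref{fine}. Assume that all fibers are simple.

The frame bundle $\tilde{X}$ is a smooth variety. Over the open subset $X^\circ$ from the proof of Lemma \ref{volume}, the map $\beta$ is a bijection onto the set of $G$-constellations in $\mcl{R}$ supported in $V^\circ$. Hence $\beta$ factors through $\mcl{V}$ and is birational onto it.

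Let $\eta$ be a tangent vector of $\tilde{X}$ with $d\beta(\eta)=0$. Its image in the tangent space of $X$ has trivial Kodaira--Spencer class, so it vanishes by part (1). Thus $\eta$ is tangent to a $P$-orbit. As $P$ acts freely on $\mcl{R}^s$, it follows that $\eta=0$. So $\beta$, and with it $\alpha$, is unramified.

Since $\tilde{X}$ is normal, $\beta$ lifts to an equivariant morphism $\tilde{X}\to\bar{\mcl{V}}$. This is a quasi-finite birational morphism to a normal variety, hence an open immersion by Zariski's main theorem. Dividing by $P$ we obtain an open immersion
$$\bar\alpha:X\to\bar{\mfk{M}}$$
which lifts $\alpha$. It pulls the universal family back to $\mcl{F}$.
\qed

\subsection{Abelian groups}\label{4.2}

The normalization of a toric variety can be unramified without being injective, so part (3) needs a further argument. It comes from the cohomology ring of the real torus in which the McKay quiver lies.

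\vspace{3mm}

{\it Proof of Theorem \ref{main}(3).}
Let $x\in X$. We claim that $\bar\alpha(x)$ is the only point of $\bar{\mfk{M}}$ over $\alpha(x)$. The finite morphism $\bar{\mfk{M}}\to\mfk{M}$ is unramified at this point by part (2). So the claim implies that it is a closed immersion, and thus an isomorphism, over a neighborhood of $\alpha(x)$. This will prove the theorem.

Choose a spanning tree of the McKay quiver consisting of arrows that are nonzero in $\mcl{F}_x$. Choose representatives $b(\rho)\in\Z^n$ of the vertices such that $b(\rho+e_j)=b(\rho)+e_j$ for every arrow $(\rho,j)$ of the tree. To each arrow $a=(\rho,j)$ of the quiver attach
$$m(a)=b(\rho)+e_j-b(\rho+e_j)\in M_G.$$
Let $W\subset\mfk{M}$ be the open subset where the arrows of the tree are nonzero. It is isomorphic to the subvariety of $\mcl{V}$ on which they equal $1$. In the basis $\{x^{b(\rho)}\}$, the coordinate ring of the orbit of $t\in(\C^*)^n$ has coordinates $t^{m(a)}$. These points are dense, so $W=\mrm{Spec}\,\C[x^{m(a)}]_a$.

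For $p\in\Z^n$ with class $\rho$, put $\mu(p)=p-b(\rho)$. Then
\begin{equation}\label{mu}
\mu(p+e_j)-\mu(p)=m(\rho,j),\qquad \mu(p+m)=\mu(p)+m\quad(m\in M_G).
\end{equation}
In particular the $m(a)$ generate the group $M_G$, and the normalization $\bar{W}$ is an affine toric variety for the lattice $N_G$. Let $\sigma$ be the cone whose orbit contains $\bar\alpha(x)$. Since $\bar{W}$ is smooth and crepant near this point, $\sigma$ is generated by a part $v_1,\dots,v_k$ of a basis of $N_G$, and $\langle v_i,\one\rangle=1$ for all $i$.

Put $L=\sigma^\perp\cap M_G$, and let $L_0\subset L$ be the subgroup generated by those $m(a)$ that lie in $L$. A point of $\bar{W}$ over $\alpha(x)$ lies in the orbit of $\sigma$, and it is a character of $L$ with a prescribed restriction to $L_0$. So it is enough to show that $L_0=L$.

Define $h:\Z^n\to\Z^k$ by $h(p)=(\langle v_i,\mu(p)\rangle)_i$. By (\ref{mu}), $h$ preserves the order and $h(p+\one)=h(p)+\one$. Triangulate $\R^n$ by the simplices with vertices $p_0<\dots<p_s\le p_0+\one$, and extend $h$ linearly over each simplex. We obtain a map of tori
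$$\bar h:T=\R^n/M_G\to\R^k/\Z^k$$
which pulls the standard generators of $H^1$ back to $v_1,\dots,v_k\in N_G=H^1(T,\Z)$. Let $Z=\bar h^{-1}(0)$. The vertices of a simplex are mapped to vertices of one unit cube. Hence the preimage of $Z$ in $\R^n$ is the union of the simplices on which $h$ is constant.

Consider a loop in $Z$ with class $m\in M_G=H_1(T,\Z)$. It gives an edge path from some $p\in\Z^n$ to $p+m$ along which $h$ is constant. Since $h$ preserves the order, each edge can be replaced by steps $\pm e_j$ along which $h$ is still constant. Adding up (\ref{mu}) over these steps shows that $m\in L_0$.

Suppose that $L_0\ne L$. As $L$ is a direct summand of $M_G$, there are a prime $\ell$ and a homomorphism $\psi:M_G\to\F_\ell$ which vanishes on $L_0$ but not on $L$. The class $\psi\in H^1(T,\F_\ell)$ restricts to zero on $Z$, and hence on a neighborhood of $Z$. The class $v_1\cup\dots\cup v_k$ restricts to zero on $T\setminus Z$. Therefore
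$$v_1\cup\dots\cup v_k\cup\psi=0.$$
On the other hand $v_1,\dots,v_k,\psi$ are linearly independent modulo $\ell$, and $H^*(T,\F_\ell)$ is the exterior algebra of $H^1(T,\F_\ell)$. This is a contradiction.
\qed

\subsection{Small fiber products}\label{4.3}

The next argument is a local version of the one in \cite{BKR} and \cite{L2}, with Theorem \ref{main}(1) replacing the orthogonality of the fibers. We use two facts about a complex $0\to K_s\to\dots\to K_0\to0$ of vector bundles on a smooth variety (cf. \cite[\S5]{BM}). If it is exact outside a closed subset of codimension greater than $s$, then it is exact (the intersection theorem). If it is exact outside a closed subset of codimension $s$, then it is a resolution of its $0$-th homology (the acyclicity lemma).

\vspace{3mm}

{\it Proof of Theorem \ref{main}(4).}
Let $\mcl{F}_1,\mcl{F}_2$ be the two pullbacks of $\mcl{F}$ to $X\times X$. The Koszul resolution gives a complex of vector bundles
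$$K^i=\mcl{H}om_G(\textstyle\bigwedge^iV^*\otimes\mcl{F}_1,\mcl{F}_2),\qquad 0\le i\le n,$$
whose fiber at $(y,y')$ computes $\mrm{Ext}^*(\mcl{F}_y,\mcl{F}_{y'})$. It is exact outside $X\times_{V/G}X$. As $G\subset SL(V)$, the space $\mrm{Ext}^n(\mcl{F}_y,\mcl{F}_{y'})$ is dual to $\mrm{Hom}(\mcl{F}_{y'},\mcl{F}_y)$.

We work near a point $(x,x)$ of the diagonal $\Delta$, and replace $K$ by a homotopy equivalent complex whose differentials vanish at $(x,x)$. Then $K^0$ has rank one. Let $D\supset\Delta$ be the zero scheme of $K^0\to K^1$. Over $D$, a generator of $K^0$ gives a homomorphism of families $\mcl{F}_1\to\mcl{F}_2$, which is an isomorphism near $(x,x)$. By part (1), $D$ has no nonzero tangent vector of the form $(0,\xi)$ at $(x,x)$. Its tangent space thus has dimension at most $n$, and $D=\Delta$ near $(x,x)$.

It follows that $\mrm{Ext}^0(\mcl{F}_y,\mcl{F}_{y'})$ and $\mrm{Ext}^n(\mcl{F}_y,\mcl{F}_{y'})$ vanish for distinct $y,y'$ near $x$. Near such a pair $K$ is equivalent to a complex of vector bundles in degrees $1,\dots,n-1$. Since $X\times_{V/G}X$ has codimension at least $n-1$, the intersection theorem shows that $K$ is exact off $\Delta$ near $(x,x)$. By the acyclicity lemma the dual of $K$ is a minimal resolution of $\mcl{O}_D=\mcl{O}_\Delta$. Hence
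$$\dim\mrm{Ext}^1(\mcl{F}_x,\mcl{F}_x)=\mrm{rank}\,K^1=n.$$
As $\dim\mfk{M}=n$, the space $\mcl{M}$ is smooth at $\alpha(x)$ and coincides there with $\mfk{M}$ and $\bar{\mfk{M}}$. Now apply part (2).

Finally, $\pi$ is injective outside a proper closed subset of $X$, so the fiber product has dimension at most $\max(n,2n-2)$. This is at most $n+1$ for $n\le3$.
\qed

\vspace{3mm}

{\it Proof of Corollary \ref{cor}.}
The complement of the discrepancy divisor in $\bar{\mfk{M}}_\theta$ is a crepant model, and the universal family is a gnat family over it with simple fibers. The first two assertions follow from parts (1) and (3) of Theorem \ref{main}. If a crepant resolution $X$ has a gnat family with $\theta$-stable fibers, then $\bar\alpha:X\to\bar{\mfk{M}}_\theta$ is a proper open immersion, hence an isomorphism. For the converse, take the universal family.
\qed

\section{Two examples of gnat families over crepant resolutions}\label{5}

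The following examples prove parts (1) and (2) of Theorem \ref{sharp}.

\begin{ex}\label{heisenberg}(Indecomposable fibers which are not simple)

Let $G\subset SL_3(\C)$ be generated by $\mrm{diag}(1,\zeta,\zeta^2)$, where $\zeta=e^{2\pi i/3}$, and by a cyclic permutation of the coordinates. It has order $27$, its center $\mu_3$ consists of scalars, and $V$ is irreducible. Every non-central element has eigenvalues $1,\zeta,\zeta^2$. So the nontrivial stabilizers of $\bar G=G/\mu_3$ on $\PP^2$ have order $3$, act on the tangent planes with determinant one, and act trivially on the fibers of $\mcl{O}(3)$. Thus $\PP^2/\bar G$ has only $A_2$-singularities and $\mcl{O}(3)$ descends to it.

Let $E$ be the $\bar G$-Hilbert scheme of $\PP^2$, which is the minimal resolution of $\PP^2/\bar G$ \cite{IN}. Let $\mcl{L}$ be the pullback to $E$ of the descended line bundle. The total space of $\mcl{O}(-3)$ is a crepant resolution of $V/\mu_3$, and hence
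$$X=\mrm{Spec}_E\textstyle\bigoplus_{k\ge0}\mcl{L}^k$$
is a projective crepant resolution of $V/G$.

Let $\mcl{E}_d$ be the $G$-equivariant bundle on $E$ whose fiber at a cluster $Z$ is $H^0(\mcl{O}_Z(d))$. It has rank $9$, and $\mcl{E}_{d+3}=\mcl{E}_d\otimes\mcl{L}$. The natural map $V^*\otimes\mcl{O}_E\to\mcl{E}_1$ is nonzero on every fiber, and so injective on every fiber because $V^*$ is irreducible. Consider the $\mcl{O}_X$-module
$$\mcl{F}=(V^*\otimes\mcl{O}_E)\oplus\textstyle\bigoplus_{d\ge2}\mcl{E}_d\ \subset\ \bigoplus_{d\ge1}\mcl{E}_d.$$
If locally $\mcl{E}_1=(V^*\otimes\mcl{O}_E)\oplus\mcl{E}'$, then $\mcl{F}$ is freely generated by $V^*$, $\mcl{E}_2$, $\mcl{E}_3$ and $\mcl{E}'\otimes\mcl{L}$. It is stable under $\C[V]\rtimes G$, the invariants act through $\mcl{O}_X$, and its general fiber is a free orbit. So it is a gnat family.

Let $x\in X$ lie over $Z\in E$. Under $\mu_3$ we have $\mcl{F}_x=U_1\oplus U_2\oplus U_3$, where $U_d=H^0(\mcl{O}_Z(d))$ for $d=2,3$. A linear form $y$ without zeros on $Z$ gives an isomorphism $U_2\to U_3$. An endomorphism $\varphi$ of $\mcl{F}_x$ commutes with the operators $y^{-1}x_j$ on $U_2$, which generate $H^0(\mcl{O}_Z)$. It therefore acts on $U_2$ and $U_3$ as an invariant function on $Z$, that is, as a scalar. After subtracting this scalar we may assume that $\varphi$ vanishes on $U_2\oplus U_3$.

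If $x$ is not on the zero section, then $y:U_1\to U_2$ is bijective and $\varphi=0$. If $x$ is on the zero section, then $U_1=V^*\oplus U'$, where $U'\cong V^*\oplus V^*$ is the part of degree $4$. It is both the kernel of $y:U_1\to U_2$ and the image of $y:U_3\to U_1$. Hence $\varphi$ is given by a $G$-linear map $V^*\to U'$, and every such map defines an endomorphism. So $\mrm{End}(\mcl{F}_x)$ is a local algebra of dimension $3$. All fibers are indecomposable, but those on the zero section are not simple.
\qed
\end{ex}

\begin{ex}\label{four}(Another component of $\mcl{M}$ meeting $X$)

Let $G=\{\mrm{diag}(s,s,t,t)\mid s^6=s^2t^2=1\}\subset SL_4(\C)$, which has order $12$. Put $v_k=\frac16(k,k,3-k,3-k)\in N_G$ for $0\le k\le3$. The twelve cones
$$\mrm{Cone}(v_k,v_{k+1},e_i,e_j),\qquad 0\le k\le2,\ i\in\{1,2\},\ j\in\{3,4\},$$
define a crepant resolution $X$. The divisors for $v_1$ and $v_2$ are contracted to a point, so $\dim X\times_{V/G}X=6$.

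Let $\mcl{F}$ be the integral closure of $\mcl{O}_X$ in $\C(V)$; this is the canonical gnat family of \cite{L1}. Its fiber at the fixed point of $\mrm{Cone}(v_k,v_{k+1},e_2,e_4)$ has as a basis the monomials $x_1^ax_3^b$ with
$$0\le la+(3-l)b\le5\qquad\text{for }l=k,k+1.$$
For $k=0$ the exponents $(a,b)$ form the two rows $\{0\le a\le5,\,b=0\}$ and $\{-2\le a\le3,\,b=1\}$, and the case $k=2$ is symmetric. For $k=1$ they are
$$\begin{gathered}
(2,-1),\ (3,-1);\quad (0,0),\ (1,0),\ (2,0);\quad (0,1),\ (1,1),\ (2,1);\\
(-1,2),\ (0,2),\ (1,2);\quad (-1,3).
\end{gathered}$$
These sets are connected. By symmetry the fibers at all fixed points are simple. The simple locus is open and torus-invariant, so all fibers are simple.

In the fiber for $k=1$, the monomial $x_1^{-1}x_3^2$ is not obtained from any basis vector by multiplying with a variable, and $x_1^{-1}x_3^3$ is killed by all variables. We can therefore deform this fiber by letting $x_4$ send the first monomial to $c$ times the second, where $c\in\C$, and kill the rest of the basis. On a general free orbit the operators $x_3$ and $x_4$ are proportional, so they are linearly dependent at every point of $\mcl{V}$. For $c\ne0$ they are linearly independent in the deformed module, which thus lies outside $\mfk{M}$. Hence $\alpha(X)$ is not open in $\mcl{M}$.
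\qed
\end{ex}

\section{A crepant model on which $\alpha$ is not injective}\label{6}

In this section we prove Theorem \ref{sharp}(3). The model $X$ will contain a curve with coordinate $t=U+U^{-1}$. Along this curve the $G$-constellation consists of two parts joined by a single vector. One part remembers only $U^2+U^{-2}=t^2-2$ and the other only $U^3+U^{-3}=t^3-3t$. These two functions parametrize a nodal cubic, and the fibers at $t=\pm\sqrt3$ will be isomorphic.

The family is spanned by monomials. We obtain them from a partition of a Euclidean space, which we construct first.

\subsection{An equivariant partition}\label{6.1}

Let $\kappa$ act on $\R^6$ by the permutation $(1\,2)(3\,4)$, and put $E=\{y\in\R^6\mid |y|=0\}$. The vectors
$$b_0=e_1-e_2,\ \ b_1=e_3-e_5,\ \ b_2=e_4-e_5,\ \ b_3=e_6-e_5,\ \ b_4=e_1+e_2-2e_5$$
form a basis of $E$. Put $b_5=-(b_1+\dots+b_4)$. Then $\kappa$ negates $b_0$, exchanges $b_1$ and $b_2$, and fixes $b_3,b_4,b_5$. Let $\Gamma$ be the group generated by $\kappa$ and the translations by the $b_i$.

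For a positive integer $N$, to be chosen later, put
$$u=Nb_0,\qquad z_i=\one+Nb_i\quad(1\le i\le5).$$
These vectors form a basis of a lattice $M\subset\Z^6$, and $\sum_iz_i=5\cdot\one$. Put $\tilde\Gamma=M\rtimes\langle\kappa\rangle$. The map
$$\pr:\Z^6\to E,\qquad \pr(p)=\frac1N\left(p-\frac{|p|}6\one\right)$$
is equivariant for a surjection $\tilde\Gamma\to\Gamma$ whose kernel is generated by $\sum_iz_i$.

Let $I=\Z/2\sqcup\Z/3$, with zero elements $0_2$ and $0_3$. A {\it label} is a pair $(a,\omega)\in\Z^5\times I$, and its {\it degree} is $|a|$. We order the labels by declaring $(a,\omega)<(a',\omega')$ if $a<a'$. Write $\epsilon_1,\dots,\epsilon_5$ for the basis of $\Z^5$. The group $\tilde\Gamma$ acts on labels: $z_i$ adds $\epsilon_i$ to $a$, $u$ adds $1$ to $\omega$, and $\kappa$ exchanges $a_1$ with $a_2$ and negates $\omega$.

Let $K$ be the simplicial complex with vertex set $(\Z^5/\Z\one)\times I$ whose simplices are the images of the chains
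$$(a^0,\omega^0)<\dots<(a^s,\omega^s)\qquad\text{with }a^s<a^0+\one.$$
The group $\Gamma$ acts on $K$. Two labels whose images in $K$ are equal or adjacent are comparable. If we omit $I$ from the definition, we obtain the Coxeter triangulation of the $4$-dimensional space $E'=\sum_{i=1}^5\R b_i$, via $a\mapsto\sum a_ib_i$. Each $\omega\in I$ thus gives an embedding $E'\to K$. Let $s_\omega:E\to K$ be its composite with the projection along $b_0$. Then $\gamma\circ s_\omega=s_{\gamma\omega}\circ\gamma$ for $\gamma\in\Gamma$.

\begin{lem}\label{connected}
$K$ is $3$-connected.
\end{lem}

{\em Proof.} In the triangulation of $E'$, the link of every simplex with $k\ge0$ vertices is $(3-k)$-connected. We check that this property survives when we add a second copy of a vertex $v$. The new link of a simplex $\sigma$ with $k$ vertices is either isomorphic to an old link of such a simplex, or is obtained from the old link by attaching a cone over the link of $\sigma\cup\{v\}$. The latter is $(2-k)$-connected, so the result is $(3-k)$-connected. Now $K$ is an increasing union of complexes obtained by such steps. Take $k=0$.
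\qed

\vspace{3mm}

The next lemma is an equivariant relative of Walsh's theorem on maps with connected fibers \cite{W}. The use of orbits of coprime lengths is familiar from \cite{CF}.

\begin{lem}\label{partition}
There is a locally finite covering of $E$ by connected closed PL submanifolds with boundary $D_v$ of dimension $5$, indexed by the vertices of $K$ and with disjoint interiors, such that:
\begin{enumerate}
\item[(a)] $\gamma D_v=D_{\gamma v}$ for all $\gamma\in\Gamma$;
\item[(b)] for $v\ne w$, the sets $D_v$ and $D_w$ share a $4$-dimensional face if $v$ and $w$ are adjacent, and are disjoint otherwise;
\item[(c)] $0$ is an interior point of $D_{(0,0_3)}$.
\end{enumerate}
\end{lem}

{\em Proof.} We first construct an equivariant map $g:E\to K$.

The set $S\subset E$ of points with nontrivial stabilizer is the disjoint union of the fixed spaces of the involutions $\gamma\in\Gamma$. These spaces have dimension $3$. Each $\gamma$ fixes exactly one element $\omega\in\Z/3$, and we put $g=s_\omega$ on its fixed space. On $E'$ the involution $\gamma$ is the reflection in a wall $a_1-a_2=c$ of the triangulation. Hence $g$ maps the fixed space into a subcomplex whose vertices are fixed by $\gamma$.

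Next take a graph $L$ with a free action of $\Gamma$ and finite quotient, built as follows. For each vertex $v$ of $K$ take a Cayley graph $L_v$ of its stabilizer, equivariantly in $v$. For each orbit of edges $vw$ of $K$, add a free orbit of edges joining $L_v$ to $L_w$. By general position $L$ embeds equivariantly in $E\setminus S$. Let $g$ map $L_v$ to $v$, and map each added edge linearly onto the corresponding edge of $K$.

Choose an invariant triangulation of $E$ in which $S$, $L$ and $\{0\}$ are subcomplexes. The simplices not contained in $S$ are permuted freely. By Lemma \ref{connected}, $g$ extends equivariantly to the $4$-skeleton. The obstruction to extending it further is a cochain
$$o\in\mrm{Hom}_\Gamma(C_5(E),\pi_4(K)).$$
Consider two subgroups $\Gamma'\subset\Gamma$. The first is the stabilizer of $\omega=0_3$, of index $3$. The second is the group of translations that fix $\omega=0_2$, of index $4$. In both cases $s_\omega$ is $\Gamma'$-equivariant and agrees with $g$ at all points with nontrivial stabilizer in $\Gamma'$. By Lemma \ref{connected} the two maps are $\Gamma'$-homotopic on the $3$-skeleton. As $s_\omega$ is defined on all of $E$, the cochain $o$ is the coboundary of their $\Gamma'$-equivariant difference cochain. Summing over cosets, we see that $3o$ and $4o$ are coboundaries of $\Gamma$-equivariant cochains, and hence so is $o$. After a change in the interiors of the $4$-simplices, $g$ therefore extends to $E$.

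Now subdivide the triangulation finely and invariantly. To each vertex $y$ assign a vertex $v(y)$ of $K$ at which $g(y)$ has its largest barycentric coordinate. This can be done equivariantly, by the property of $g|_S$ noted above. For a fine enough subdivision, adjacent vertices receive equal or adjacent values. Let $D_v$ be the union of the dual cells of the vertices $y$ with $v(y)=v$. These are PL manifolds. They satisfy (a), (c) and the disjointness in (b), but they may be disconnected. Call the component of $D_v$ containing $L_v$ its {\it main} component. Along an added edge of $L$ the value $v(y)$ changes exactly once. So the main components of $D_v$ and $D_w$ share a $4$-face whenever $v$ and $w$ are adjacent.

Suppose that some component is not main. Since $E$ is connected, there is a non-main component $C$ of some $D_v$ which shares a $4$-face with the main component of some $D_w$. Then $v$ and $w$ are adjacent, so the main component of $D_w$ also shares a $4$-face with that of $D_v$. Join general points of these two faces by an arc through the interior of $D_w$. By general position the arc avoids $S$ and all its other translates. Transfer a thin tube around the arc from $D_w$ to $D_v$, and do the same with all translates. This disconnects no component, preserves the properties already obtained, and merges $C$ with a main component. The number of $\Gamma$-orbits of components is finite and decreases. After finitely many steps all $D_v$ are connected.
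\qed

\subsection{From the partition to monomials}\label{6.2}

Put $p_*=5e_5$ and $p_0=p_*-z_5$. Both points are fixed by $\kappa$.

\begin{prop}\label{height}
For large $N$ there is an order-preserving $\tilde\Gamma$-equivariant map $\lambda:\Z^6\to\Z^5\times I$ with the following properties. Write $h$ for its first component, and put $T_d=\lambda^{-1}(0,0_d)$ for $d=2,3$.
\begin{enumerate}
\item[(a)] The points $0$, $p_*-e_5$ and $p_*$ lie in $T_3$.
\item[(b)] We have $p_0+e_5\in T_2$, $p_0+e_6\in T_3$, and $h(p_0+e_j)>0$ for $j\le4$.
\item[(c)] The sets $T_2'=T_2$ and $T_3'=T_3\setminus(p_*+3\Z u)$ are connected.
\end{enumerate}
\end{prop}

{\em Proof.} We construct a connected set, called the {\it core}, for each label. Then we extend the labelling from the cores to all of $\Z^6$.

For $d=2,3$ choose a PL arc $c_d$ from $0$ through the interior of $D_{(0,0_3)}$ to a general point of a face shared with $D_{(\epsilon_5,0_d)}$. Let $c_2$ and $c_3$ start with short straight segments in the directions $e_5-e_6$ and $e_6-e_5$ respectively, and let them be in general position otherwise. Assign to the arc $\gamma c_d$ the vertex $\gamma(\epsilon_5,0_d)$ of $K$, and to $D_v$ the vertex $v$. If two of these sets have distinct non-adjacent vertices, then they are disjoint, unless they are arcs meeting only at a common starting point. Since $E/\Gamma$ is compact, there is $\delta>0$ such that two points of two such sets are more than $3\delta$ apart, unless they lie on the first halves of initial segments with a common starting point. We also require that the only sets within $3\delta$ of $0$ are $D_{(0,0_3)}$ and the arcs starting at $0$.

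For any $m$, the double layer $\{p\in\Z^6\mid m\le|p|\le m+1\}$ is connected and invariant under translation by $E\cap\Z^6$. Hence any path in $E$ can be followed, up to an error $O(1/N)$, by the image under $\pr$ of a lattice path in this double layer. Let $(a,\omega)$ be a label with image $v$ in $K$, and consider the points $p$ with
$$6|a|\le|p|\le6|a|+1,\qquad \mrm{dist}(\pr(p),D_v)<\delta.$$
For large $N$, those at distance less than $\delta/2$ all lie in one component of this set, because $D_v$ is connected. Put this component in the core of $(a,\omega)$. Then add the following paths, and add their $\tilde\Gamma$-translates to the cores of the translated labels.
\begin{itemize}
\item To the core of $(0,0_3)$, add $0,e_5,2e_5,\dots,5e_5=p_*$.
\item To the core of $(\epsilon_5,0_d)$, add a lattice path with $6\le|p|\le7$ which follows $c_d$ and ends in the component chosen above. Along the initial segment we take it to be the zigzag
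$$\begin{aligned}
&p_*+e_5,\ \ p_*+2e_5,\ \ p_*+2e_5-e_6,\ \ p_*+3e_5-e_6,\ \dots&&(d=2),\\
&p_*+e_6,\ \ p_*+2e_6,\ \ p_*+2e_6-e_5,\ \ p_*+3e_6-e_5,\ \dots&&(d=3).
\end{aligned}$$
\end{itemize}
The cores are connected and are permuted by $\tilde\Gamma$. A point $p$ in the core of $(a,\omega)$ satisfies $\lfloor|p|/6\rfloor=|a|$. Observe that a point lying below a point of each of the two zigzags lies below $p_*$. By the choice of $\delta$, the following holds for large $N$.
\begin{itemize}
\item[$(*)$] Let $p',p''\ge p$ be core points with $|p'|,|p''|\le|p|+40$. If their labels are not comparable, then they lie on the images of the two zigzags under one element $\gamma\in\tilde\Gamma$. In this case $\gamma p_*\ge p$ is a core point whose label has smaller degree than both of theirs.
\end{itemize}

Every $p\in\Z^6$ lies below a core point $p'$ with $|p'|<|p|+30$. Indeed, $\pr(p)$ lies in some $D_v$, and the degrees of the labels over $v$ form a residue class modulo $5$. So we may take $p'=p+ke_1$ for a suitable $0\le k<30$. Define $\lambda(p)$ to be the label of least degree whose core contains a point $p'\ge p$. It is unique by $(*)$. The map $\lambda$ is equivariant and sends each core to its label.

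The core of $\lambda(p+e_j)$ contains a point above $p$, so its degree is at least that of $\lambda(p)$. The two labels are comparable by $(*)$ and the minimality of $\lambda(p)$. Hence $\lambda$ preserves the order. If $p'\ge p$ lies in the core of $\lambda(p)$, then $\lambda$ is constant on the interval between $p$ and $p'$. Thus every fiber of $\lambda$ is connected.

Property (a) is clear. We have $\lambda(p_*+e_5)=(\epsilon_5,0_2)$ and $\lambda(p_*+e_6)=(\epsilon_5,0_3)$. Let $j\le4$. By the choice of $\delta$, the label of $p_*+e_j$ has the form $(k\one,0_3)$ or $(\epsilon_5+k\one,0_d)$, and its degree is positive. No point of the zigzags lies above $p_*+e_j$, so $k\ge1$ and $h(p_*+e_j)\ge\one$. Translating by $-z_5$ gives (b).

It also follows that the neighbors of $p_*$ in $T_3$ are among the points $p_*-e_j$. All $p\le p_*$ with $|p|\ge0$ lie in $T_3$, so $p_*-e_j$ is joined to $p_*-e_5$ in $T_3'$ through $p_*-e_5-e_j$. The same holds at the translates of $p_*$ by $3\Z u$. This proves (c).
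\qed

\subsection{Construction of the family}\label{6.3}

{\it Proof of Theorem \ref{sharp}(3).}
Fix $N$ and $\lambda$ as in Proposition \ref{height}. Let $V=\C^{30}$ have coordinates $x_{j,s}$ with $1\le j\le6$ and $1\le s\le5$. Put $x_j=x_{j,1}$ and $y_{j,s}=x_{j,s}/x_j$ for $s\ge2$, and write $x^p=\prod_jx_j^{p_j}$ for $p\in\Z^6$. The group $H=\mrm{Hom}(\Z^6/M,\C^*)$ acts on $x_{j,s}$ through the character $e_j$, and $\kappa$ permutes the first index. Since $5\cdot\one\in M$ and $\kappa$ is an even permutation,
$$G=H\rtimes\langle\kappa\rangle\subset SL(V).$$

{\it The model.} Put $Z_i=x^{z_i}$, $U=x^u$ and $\eta=U-U^{-1}$, and let
$$A=\C[Z_1,\dots,Z_5,\,U^{\pm1},\,\eta^{-1},\,y_{j,s}].$$
Its field of fractions is $\C(V)^H$. An $H$-invariant monomial in $\C[V]$ is the product of a monomial in the $y_{j,s}$ and some $x^m$ with $m\in M$, $m\ge0$. The exponents of the $Z_i$ in $x^m$ are given by $h(m)-h(0)\ge0$. Hence $\C[V]^H\subset A$. Since $\prod_jx_j^5=Z_1\cdots Z_5$, the form $\vol$ is a constant multiple of
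$$dZ_1\wedge\dots\wedge dZ_5\wedge\frac{dU}{U}\wedge\bigwedge dy_{j,s}.$$
As $\eta$ is invertible, $\kappa$ acts freely on $\mrm{Spec}\,A$, and $A=A^\kappa\oplus A^\kappa\eta$. So $X=\mrm{Spec}\,A^\kappa$ is a crepant model of $V/G$.

{\it The family.} Inside $\C(V)$ consider
$$\mcl{F}^0=\sum_{h(p)\ge0}A\,x^p,\qquad \mcl{F}=\mcl{F}^0+A^\kappa x^{p_0}.$$
Every class in $\Z^6/M$ meets $T=h^{-1}(0)$ in a single coset of $\Z u$. For $p\in T$, the corresponding $H$-weight space of $\mcl{F}^0$ is $Ax^p$. Passing to $\mcl{F}$ changes only the weight space of $p_*$. Since $x^{p_*}=Z_5x^{p_0}$ and $Z_5\in A^\kappa$, this weight space becomes
$$A^\kappa x^{p_0}\oplus A^\kappa\eta\,x^{p_*}.$$
Thus $\mcl{F}$ is free over $A^\kappa$. It is $G$-stable. It is also stable under $\C[V]$, because $h$ preserves the order and $h(p_0+e_j)\ge0$ for all $j$. Its generic fiber $\C(V)$ is the regular representation over $\C(V)^G$, so $\mcl{F}$ is a gnat family.

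{\it Two isomorphic fibers.} For $t=\pm\sqrt3$ let $x_t\in X$ be the point given by $Z_i=y_{j,s}=0$ and $U+U^{-1}=t$. Put $A_t=\C[U^{\pm1}]/(U+U^{-1}-t)$. Let $\C[T]$ be the span of the $x^p$ with $p\in T$. We let $x_j$ act on it by multiplication, with result zero if $p+e_j\notin T$, and we let the $x_{j,s}$ with $s\ge2$ act by zero. Then
$$\mcl{F}^0_{x_t}=\C[T]\otimes_{\C[U^{\pm1}]}A_t.$$
The set $T$ is the disjoint union of the five sets $T_d+iu$ with $d=2,3$ and $0\le i<d$. No two of them contain neighboring points, because $\lambda$ preserves the order. Hence
$$\mcl{F}^0_{x_t}=F^{(2)}\oplus F^{(3)},\qquad F^{(d)}=\C[T_d]\otimes_{\C[U^{\pm d}]}A_t.$$
For both values of $t$, the eigenvalues of $U^2$ on $A_t$ are $e^{\pm\pi i/3}$ and those of $U^3$ are $\pm i$. So each of $U^2$ and $U^3$ generates $A_t$, and
$$F^{(2)}=\C[T_2]/(U^2+U^{-2}-1),\qquad F^{(3)}=\C[T_3]/(U^3+U^{-3}).$$
The fiber of $\mcl{F}$ is
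$$\mcl{F}_{x_t}=F^{(2)}\oplus\left(F^{(3)}/\C x^{p_*}\right)\oplus\C x^{p_0}$$
as a $G$-module, and the first two summands are submodules. By Proposition \ref{height}(b), $x_5$ sends $x^{p_0}$ to the monomial $x^{p_0+e_5}\in\C[T_2]$, $x_6$ sends it to $x^{p_0+e_6}\in\C[T_3]$, and the other variables kill it. This description does not involve the sign of $t$. So the fibers at the two points $x_{\pm\sqrt3}$ are isomorphic.

{\it Simplicity.} Let $\varphi$ be an endomorphism of $\mcl{F}_{x_t}$. For $p\in T_d'$ it preserves the weight space $A_tx^p$, on which it is given by a $\C$-linear map $\varphi_p:A_t\to A_t$. Neighboring points of $T_d'$ give the same map, so $\varphi_p=\varphi_d$ is independent of $p$ by Proposition \ref{height}(c). Comparing $p$ with $p+du$, we see that $\varphi_d$ commutes with $U^d$. It is therefore multiplication by an element of $A_t$. This element is $\kappa$-invariant, so $\varphi_d$ is a scalar.

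The remaining weight space is spanned by $x^{p_0}$ and $\eta x^{p_*}$. These have different eigenvalues for $\kappa$, so they are eigenvectors of $\varphi$. Applying $x_5$ and $x_6$ to $x^{p_0}$ shows that its eigenvalue equals both $\varphi_2$ and $\varphi_3$. Since $\eta x^{p_*}=x_5\cdot\eta x^{p_*-e_5}$, the other eigenvalue is $\varphi_3$. Hence $\varphi$ is a scalar.

Finally, replace $X$ by the open subset over which the fibers are simple. It contains the two points $x_{\pm\sqrt3}$, and $\alpha$ identifies them.
\qed

\vspace{3mm}

By Theorem \ref{main}(2), the space $\mfk{M}$ has at least two branches at $\alpha(x_{\sqrt3})$. The construction gives no control over the fibers on a proper model, and so the following problem remains open.

\begin{que}\label{question}
Let $G\subset SL_n(\C)$ be non-abelian with $n\ge4$, and let $\mcl{F}$ be a gnat family with simple fibers over a crepant resolution $X$ that is proper over $\C^n/G$. Is $\alpha:X\to\mfk{M}$ an open immersion?
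\end{que}

\begin{thebibliography}{CMT2}

\bibitem[BKR]{BKR} T. Bridgeland, A. King and M. Reid, {\it The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001), 535--554.

\bibitem[BM]{BM} T. Bridgeland and A. Maciocia, {\it Fourier--Mukai transforms for K3 and elliptic fibrations}, J. Algebraic Geom. 11 (2002), 629--657.

\bibitem[CF]{CF} P. E. Conner and E. E. Floyd, {\it On the construction of periodic maps without fixed points}, Proc. Amer. Math. Soc. 10 (1959), 354--360.

\bibitem[CI]{CI} A. Craw and A. Ishii, {\it Flops of $G$-Hilb and equivalences of derived categories by variation of GIT quotient}, Duke Math. J. 124 (2004), 259--307.

\bibitem[CMT1]{CMT1} A. Craw, D. Maclagan and R. R. Thomas, {\it Moduli of McKay quiver representations I: the coherent component}, Proc. London Math. Soc. 95 (2007), 179--198.

\bibitem[CMT2]{CMT2} A. Craw, D. Maclagan and R. R. Thomas, {\it Moduli of McKay quiver representations II: Gr\"obner basis techniques}, J. Algebra 316 (2007), 514--535.

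\bibitem[IN]{IN} Y. Ito and I. Nakamura, {\it McKay correspondence and Hilbert schemes}, Proc. Japan Acad. Ser. A 72 (1996), 135--138.

\bibitem[Kin]{Kin} A. King, {\it Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem[KM]{KM} A. Kuznetsov and D. Markushevich, {\it Symplectic structures on moduli spaces of sheaves via the Atiyah class}, J. Geom. Phys. 59 (2009), 843--860.

\bibitem[Li]{Li} J. Lipman, {\it Free derivation modules on algebraic varieties}, Amer. J. Math. 87 (1965), 874--898.

\bibitem[L1]{L1} T. Logvinenko, {\it Natural $G$-constellation families}, Doc. Math. 13 (2008), 803--823.

\bibitem[L2]{L2} T. Logvinenko, {\it Derived McKay correspondence via pure-sheaf transforms}, Math. Ann. 341 (2008), 137--167.

\bibitem[W]{W} J. J. Walsh, {\it Monotone and open mappings on manifolds. I}, Trans. Amer. Math. Soc. 209 (1975), 419--432.

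\bibitem[Y1]{Y1} R. Yamagishi, {\it Moduli of $G$-constellations and crepant resolutions I: the abelian case}, Adv. Stud. Pure Math. 88 (2023), 159--193; arXiv:2209.11900.

\bibitem[Y2]{Y2} R. Yamagishi, {\it Moduli of $G$-constellations and crepant resolutions II: the Craw--Ishii conjecture}, arXiv:2209.11901.

\end{thebibliography}

\end{document}
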